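# Zero patterns under unitary similarity: an asymptotically sharp criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** An and Đoković showed that every complex $n\times n$ matrix is unitarily similar to one with zeros in any prescribed "nonsingular" set of positions, and they constructed two infinite families of such sets. For every set of off-diagonal positions, we determine the size of its largest nonsingular subset up to $o(n^2)$. In particular, up to $o(n^2)$ positions, the triangle in Schur's theorem can be replaced by any union of diagonals, or any union of antidiagonals, of the same size. We also show that there are $2^{n^2-O(n\log n)}$ nonsingular sets of maximal size, which is the optimal exponent. Finally, we prove the conjecture of An and Đoković and give a common extension of their two families.

## 1. Introduction

Put $N=\binom n2$. A *pattern* is a set $I$ of off-diagonal positions of an $n\times n$ matrix. It is *universal* if every complex $n\times n$ matrix is unitarily similar to a matrix vanishing on $I$.

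Let $K\subset\mathbb R[x_1,\dots,x_n]$ be the ideal generated by the symmetric polynomials without constant term, and put
$$\chi_I=\prod_{(i,j)\in I}(x_i-x_j),\qquad \Delta=\prod_{i<j}(x_i-x_j),\qquad L(f)=\langle f,\Delta\rangle,$$
where the monomials are orthonormal. The pattern is *nonsingular* if $\chi_I\notin K$. For $|I|=N$ this means $L(\chi_I)\ne0$.

### Previous results

An and Đoković [1] proved the following; see also [2, Theorem 3.8 and Proposition 2.4].

> Every nonsingular pattern is universal. A universal pattern has at most $N$ positions.

This covers all patterns containing no pair $(i,j),(j,i)$. When there are many such pairs, $L(\chi_I)$ is a large alternating sum, and the difficulty is to show that it is nonzero.

The main results of [2], Theorems 5.1 and 6.2, do this for one pattern $\Lambda_n$ and for at most $(n!)^2$ patterns $J(\sigma,\mathbf i)$ in each dimension. The resulting two analogues of Schur's theorem both differ from the triangle $\{i+j\le n\}$ in $O(n)$ positions. That paper also treats patterns with a single such pair, gives block constructions, and conjectures a formula for a third family $J_{k,n}$. It proves the case $k=1$, and deduces universality for $k=2$ from a theorem of Košir and Sethuraman.

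I know of no later enlargement of these families. Related later work treats products of distinct forms $x_i$ and $x_i-x_j$ modulo $K$ [4], and staircase forms of operators [10].

### New results

Regard $I$ as a multigraph on $n$ vertices, with one edge $\{i,j\}$ for each position $(i,j)\in I$. Say that a nonnegative vector *fits* if it is coordinatewise at most some permutation of $\delta=(0,1,\dots,n-1)$. Define:

- $\rho(I)$, the largest size of a nonsingular subpattern of $I$;
- $\omega(I)$, the largest size of a subpattern having an orientation whose outdegree vector fits.

The main theorem says that cancellation never costs more than $o(n^2)$ zeros.

**Theorem 1.** For every $\varepsilon>0$, every sufficiently large $n$, and every pattern $I$,
$$\omega(I)-\varepsilon n^2\le\rho(I)\le\omega(I).$$

In the corollaries, the deleted positions depend only on the pattern, not on the matrix being reduced.

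**Corollary 2.** Let $d_v$ be the number of positions of $I$ in row $v$ or column $v$. Suppose that, for every $k$, any $k$ of the $d_v$ have sum at most $k(2n-k-1)$. Then deleting $o(n^2)$ positions makes $I$ universal, uniformly in $I$. The hypothesis holds:

- **(a)** if all $d_v\le n-1$;
- **(b)** for the off-diagonal part of any union of diagonals, or any union of antidiagonals, with at most $N$ positions;
- **(c)** for a proportion $1-o(1)$ of all patterns of size $N$.

For example, every matrix is unitarily similar to one supported on the band $|i-j|\le(1-1/\sqrt2)n$ and a fixed set of $o(n^2)$ further positions. The constant is optimal, because universal patterns have at most $N$ positions.

Theorem 1 can also be sharp for universality when that counting bound is not.

**Corollary 3.** Fix $0<\alpha\le1$. The pattern of all off-diagonal positions in the first $\lfloor\alpha n\rfloor$ rows or columns can be made universal by deleting $o(n^2)$ positions if and only if $\alpha\le2/7$.

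The next two theorems require no deletions.

**Theorem 4.** For every $n$, at least $4^N/n!$ of the $\binom{2N}{N}$ patterns of size $N$ are nonsingular. Hence there are $2^{n^2-O(n\log n)}$ universal patterns of size $N$.

By comparison, the constructions in [2] involve $2^{O(n\log n)}$ multigraphs, each arising from at most $2^N$ patterns. They give $2^{n^2/2+O(n\log n)}$ patterns.

**Theorem 5.** **(a)** Conjecture 3.6 of [2] is true. That is, for $1\le k<n$ the pattern
$$J_{k,n}=\{(i,j):j\ge i+2\}\cup\{(n,j):j\le k\}\cup\{(i,1):k<i<n\}$$
satisfies $L(\chi_{J_{k,n}})=(-1)^{n-1}\binom nk\binom{n-2}{k-1}$. In particular it is universal.

**(b)** Build a multigraph by processing all the vertices in some order, using the following steps. Here $m$ is the number of unprocessed vertices before the step.

- *Step A, of weight $m$.* Process one vertex and join it to every later vertex.
- *Step B, of weight $1$.* Process one vertex $v$, not the first. Join each vertex later than $v$ to an individually chosen vertex earlier than $v$.
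- *Step C, of weight $m(m-1)(m-2)(m-3)/2$.* Process four vertices $v_1,\dots,v_4$. Add double edges $v_1v_2$, $v_1v_3$, $v_2v_4$, and double edges from $v_1$ and $v_2$ to every vertex after $v_4$.

If the result is the multigraph of a pattern $I$, then $|L(\chi_I)|$ is the product of the weights. In particular $I$ is universal.

Part (b) contains both families of [2]. The pattern $\Lambda_n$ uses step C until fewer than four vertices remain. The patterns $J(\sigma,\mathbf i)$ use A and B, with a single earlier vertex in each step B. With individual choices, using A on the first half of the vertices and B on the rest already gives $2^{\Omega(n^2)}$ multigraphs of patterns.

**Scope.** Some deletion is necessary in Theorem 1. The case of one row and column in Corollary 3 is not universal, since a matrix need not share an eigenvector with its adjoint. I do not obtain a rate for the $o(n^2)$ term, or a classification of universal patterns that are singular.

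## 2. Preliminaries

We use two standard facts about the coinvariant algebra. First, $\dim\mathbb R[x]/K=n!$. Second,
$$f\in K\iff L(fg)=0\text{ for all }g\iff f(\partial)\Delta=0 .$$
Since $\Delta$ is a signed sum of the monomials whose exponents are permutations of $\delta$, a monomial $x^e$ lies outside $K$ exactly when $e$ fits.

Multigraphs are loopless but may have arbitrary multiplicities. We write $|G|$ for the number of edges, and define $\chi_G$ (up to sign) and $\rho(G)$ as for patterns. For an orientation $o$, let $x^o$ be the monomial whose exponent is the outdegree vector. As in Alon and Tarsi [3],
$$\chi_G=\sum_o\pm x^o .$$
Thus a nonsingular multigraph has an orientation whose outdegree vector fits. This proves $\rho(I)\le\omega(I)$.

For a nonnegative vector $y$, write $y(S)=\sum_{v\in S}y_v$ and $|y|=\sum_vy_v$. A *weighted graph* is a symmetric nonnegative matrix $P$, with diagonal entries allowed. Multigraphs are identified with their adjacency matrices.

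For a partition $\pi$ of the vertices, let $\operatorname{cut}_P(\pi)$ be the sum of $P_{uv}$ over unordered pairs separated by $\pi$. Put
$$\operatorname{ex}(P,Q)=\max_\pi\big(\operatorname{cut}_P(\pi)-\operatorname{cut}_Q(\pi)\big)\ge0 .$$
This quantity increases with $P$ and decreases with $Q$. It satisfies the triangle inequality and
$$\operatorname{ex}(P+P',Q+Q')\le\operatorname{ex}(P,Q)+\operatorname{ex}(P',Q').$$

For the partition $\{S,S^c\}$ the cut is $\operatorname{cut}_P(S)=\mathbf 1_S^TP\mathbf 1-\mathbf 1_S^TP\mathbf 1_S$. Taking $S$ to be a uniformly random union of blocks of $\pi$ gives
$$\operatorname{ex}(P,Q)\le2\max_S\big(\operatorname{cut}_P(S)-\operatorname{cut}_Q(S)\big).\tag{1}$$

The outdegree vectors of fractional partial orientations of $P$ form the set
$$Z(P)=\{X\mathbf 1:\ X_{uv}\ge0,\ X_{vv}=0,\ X_{uv}+X_{vu}\le P_{uv}\}.$$
It is closed under decreasing coordinates within the nonnegative orthant, and $Z(P)+Z(Q)\subseteq Z(P+Q)$.

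Let $\pi_S$ consist of the block $S$ and singletons. Consider the network in which each pair $\{u,v\}$ supplies up to $P_{uv}$ to its endpoints, and vertex $v$ absorbs up to $y_v$. The max-flow min-cut theorem gives
$$\max\{|z|:z\in Z(P),\ z\le y\}=\min_S\big(y(S)+\operatorname{cut}_P(\pi_S)\big).\tag{2}$$
For integer data the maximum is attained by an integral orientation of a subgraph. Applying (2) to $P$ and to $Q$ shows:
$$\text{if }y\in Z(Q),\text{ then some }z\in Z(P)\text{ has }z\le y\text{ and }|z|\ge|y|-\operatorname{ex}(Q,P).\tag{3}$$

## 3. Three lemmas

The first lemma transfers nonsingularity between multigraphs. The spanning statement in its proof is due to Ardila and Postnikov [5, Section 4].

**Lemma 6.** If $G$ is nonsingular, then $\rho(H)\ge|G|-\operatorname{ex}(G,H)$ for every multigraph $H$.

*Proof.* Let $\deg_\xi h$ be the degree in $t$ of $h(x+t\xi)$. Let $\ell_1,\dots,\ell_m$ be linear forms on a real vector space, and let $k\ge0$ be an integer. Suppose that
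$$\deg_\xi h\le k+\#\{i:\ell_i(\xi)\ne0\}\quad\text{for all }\xi .\tag{4}$$
We claim that $h$ is a sum of terms $g\prod_{i\in J}\ell_i$ with $\deg g\le k$. Note that every such term satisfies (4).

Use induction on $m$. If $m=0$, take $\xi$ generic. A zero form can be discarded, so assume $\ell_m\ne0$. Induction on $\ker\ell_m$ gives a sum $h_1$ of allowed terms, using only $\ell_1,\dots,\ell_{m-1}$, such that $h-h_1=\ell_mh_2$. Since $\deg_\xi$ is additive on products, $h_2$ satisfies (4) for $\ell_1,\dots,\ell_{m-1}$. Induction applied to $h_2$ proves the claim.

Now $\deg_\xi\chi_G$ is the cut of $G$ along the partition into level sets of $\xi$. So the claim applies to $h=\chi_G$, the factors of $\chi_H$, and $k=\operatorname{ex}(G,H)$. Taking homogeneous components, $\chi_G$ lies in the ideal generated by the $\chi_J$ with $J\subseteq H$ and $|J|\ge|G|-k$. One of these lies outside $K$. ∎

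The second lemma is a form of the Reed–Muller minimum distance bound.

**Lemma 7.** Let $E$ be a multigraph and $f$ a polynomial. Suppose the set $\Omega$ of orientations $o$ of $E$ with $x^of\notin K$ is nonempty. Then some $J\subseteq E$ satisfies $\chi_Jf\notin K$ and $|J|\ge|E|-\log_2|\Omega|$.

*Proof.* Use induction on $|E|$, the empty case being trivial. Remove an edge $uv$ to get $E'$. Let $\Omega_u$ and $\Omega_v$ be the corresponding sets for $(E',x_uf)$ and $(E',x_vf)$, so that $|\Omega|=|\Omega_u|+|\Omega_v|$.

The set for $(E',(x_u-x_v)f)$ is contained in $\Omega_u\cup\Omega_v$. If it is nonempty, apply induction to this pair and add the edge $uv$.

Otherwise $\Omega_u=\Omega_v$. Induction for $(E',x_uf)$ then gives a suitable $J$ with at least $|E|-1-\log_2(|\Omega|/2)$ edges. ∎

The third lemma replaces a pattern by a positive semidefinite weighted graph.

**Lemma 8.** For every $\eta>0$ there is $T$ such that the following holds for large $n$. Let $D$ be a pattern with adjacency matrix $A$ and degree vector $d$. There is a partition into at most $T$ classes with the following property.

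Let $\bar d_C$ be the average degree in the class $C$. Put $(P_D)_{uv}=\bar d_C/|C|$ when $u,v\in C$, and put zero between different classes. Then $P_D$ is positive semidefinite, its entries are at most $4T$, and:

1. $\mathbf 1_S^TA\mathbf 1_S\le\mathbf 1_S^TP_D\mathbf 1_S+\eta n^2$ for all $S$;
2. $\operatorname{ex}(P_D,D)\le4\eta n^2$;
3. some $z\in Z(P_D)$ satisfies $z\le d/2$ and $|z|\ge|D|-\eta n^2$.

*Proof.* The weak regularity lemma [7] gives a partition into at most $T(\eta)$ classes, with sizes differing by at most one, such that the blockwise average $\bar A$ satisfies
$$|\mathbf 1_S^T(A-\bar A)\mathbf 1_{S'}|\le\eta n^2/2\quad\text{for all }S,S'.$$
The matrix $P_D$ is a direct sum of constant nonnegative blocks, so it is positive semidefinite. Its entries are at most $2n/\lfloor n/T\rfloor\le4T$. Put $\bar d=\bar A\mathbf 1=P_D\mathbf 1$. Then $\|d-\bar d\|_1\le\eta n^2$.

Given $S$, put $\xi_v=|S\cap C|/|C|$ for $v\in C$. Since $2\xi_u\xi_v\le\xi_u^2+\xi_v^2$,
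$$\mathbf 1_S^T\bar A\mathbf 1_S=\xi^T\bar A\xi\le\sum_v\bar d_v\xi_v^2=\mathbf 1_S^TP_D\mathbf 1_S .$$
This proves the first assertion, and (1) gives the second.

For the third, split each off-diagonal weight equally between its endpoints and take $z_v=\frac12\min(d_v,\bar d_v-(P_D)_{vv})$. Then $|z|\ge|D|-\eta n^2/2-2Tn$. ∎

## 4. Removing cancellation modulo a prime

We use the theorem of Duistermaat and van der Kallen [6]:

> If the Newton polytope of a complex Laurent polynomial $f$ contains the origin, then $f^j$ has nonzero constant term for some $j\ge1$.

The next proposition is the central construction.

**Proposition 9.** Fix $M\ge1$ and $\eta>0$, and let $n$ be sufficiently large. Let $P$ be a positive semidefinite weighted graph with entries at most $M$. Suppose that $y\in Z(P)$, $b\in\mathbb Z_{\ge0}^n$, and $b+y$ fits. Then there are a multigraph $G$ and an integer vector $0\le b'\le b$ such that $x^{b'}\chi_G\notin K$ and
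$$\operatorname{ex}(G,P)\le\eta n^2,\qquad |G|\ge|y|-\eta n^2,\qquad |b'|\ge|b|-\eta n^2 .$$

*Proof.* Write $y=X\mathbf 1$ as in the definition of $Z(P)$. Label the vertices $0,\dots,n-1$ so that $b_v+y_v\le v$. Fix an integer $t$, large in terms of $M$ and $\eta$. The implied constants below are absolute.

**Step 1: parameters.** Consider the finitely many $t\times t$ integer matrices $Y$ with zero diagonal and entries in $[0,Mt]$. Put
$$f_Y(z)=\prod_{a\ne a'}(1-z_{a'}/z_a)^{Y_{aa'}} .$$
The Newton polytope of $f_Y$ is a Minkowski sum of segments containing the origin. Apply the quoted theorem to the product of all the $f_Y$, taken in disjoint sets of variables. We obtain a single $j\ge1$ for which every $f_Y^j$ has a nonzero integer constant term $\gamma_Y$.

Put $k=jt$, let $p$ be the largest prime at most $n/(kt)$, and put $s=pk$. By the prime number theorem, for large $n$ we have $0\le n-st\le n/t$. Also $p>t$, and $p$ divides none of the $\gamma_Y$.

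**Step 2: splitting into small components.** Define layers $V_a=\{as,\dots,(a+1)s-1\}$ for $0\le a<t$. Partition their union uniformly at random into $s$ *transversals*, each containing one vertex from every layer.

Let $\hat X$ and $\hat P$ equal $sX$ and $sP$ on pairs in a common transversal, including diagonal pairs, and zero elsewhere.

For a fixed vertex in a layer, the other members of its transversal are independent and uniform in their layers. Its row sums in $\hat X$ and $\hat P$ therefore have variance at most $t(Ms)^2\le M^2n^2/t$. Their means differ from its row sums in $X$ and $P$ by $O(Mn/t)$. At most $n/t$ vertices lie outside the layers. So we can fix the transversals with
$$\|\hat X\mathbf 1-y\|_1+\|\hat P\mathbf 1-P\mathbf 1\|_1=O(Mn^2/\sqrt t).\tag{5}$$

Since $P$ is positive semidefinite, Cauchy–Schwarz gives, for every $S$,
$$\mathbf 1_S^T\hat P\mathbf 1_S=s\sum_C\|P^{1/2}\mathbf 1_{S\cap C}\|^2\ge\Big\|P^{1/2}\sum_C\mathbf 1_{S\cap C}\Big\|^2\ge\mathbf 1_S^TP\mathbf 1_S-2Mn^2/t,$$
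where $C$ runs over the transversals. With (1) and (5), this yields
$$\operatorname{ex}(\hat P,P)=O(Mn^2/\sqrt t).\tag{6}$$

**Step 3: rounding.** Retain $k(p-t+1)$ of the transversals and call their vertices *active*. Only $O(n/t)$ vertices are inactive. Put $b'_v=\mu_v=0$ for those.

For an active $v\in V_a$, put $b'_v=\min(b_v,as)$. Then
$$b'_v\ge b_v-s,\qquad as-b'_v\ge y_v-s .$$
For each $u$ in the transversal of $v$, start with $Y_{vu}=\lfloor tX_{vu}\rfloor$, and put $\mu_v=pj\sum_uY_{vu}$. If necessary, decrease positive entries of this row by one at a time until
$$b'_v+\mu_v\le as .\tag{7}$$
As $pj=s/t$, at the end we have $\mu_v\ge\min((\hat X\mathbf 1)_v,y_v)-2s$.

Let $G$ have $pj(Y_{uv}+Y_{vu})$ edges between vertices $u,v$ of a retained transversal, and no other edges. Then $G\le\hat P$ entrywise and $|G|=|\mu|$. By (5) and (6), the three required inequalities hold if $t$ is large enough.

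**Step 4: nonvanishing.** Label the retained transversals by the pairs $(q,r)$ with $0\le q\le p-t$ and $0\le r<k$. To the vertex $v\in V_a$ of the transversal $(q,r)$, assign
$$e_v=p(ka+r)+(q+a)=p(r-kq)+(pk+1)(q+a).\tag{8}$$
Since $0\le q+a<p$, these numbers are distinct, and $as\le e_v<n$. Assign the remaining values to the inactive vertices, so that $e$ is a permutation of $\delta$.

By (7), the polynomial $F=x^{e-\mu}\chi_G$ is a multiple of $x^{b'}\chi_G$. It therefore suffices to prove $L(F)\ne0$.

For a retained transversal $C$, write $Y_C$ for its matrix and $x_C$ for its list of variables. The Frobenius congruence gives
$$\pm F=x^e\prod_Cf_{Y_C}(x_C)^{jp}\equiv x^e\prod_Cf_{Y_C}^{\,j}(x_C^p)\pmod p .\tag{9}$$
The coefficient of $x^e$ on the right is $\prod_C\gamma_{Y_C}$.

Suppose that $x^{e'}$ occurs on the right of (9), and that $e'$ is a permutation of $\delta$. Then $e'-e$ is supported on the active vertices, and it has two further properties:

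- It sums to zero on each transversal, because each $f_Y$ is homogeneous of degree zero.
- It sums to zero on each set $\{v:e_v\equiv c\pmod p\}$, because $e'\equiv e\pmod p$ and both vectors are permutations of $\delta$.

The last expression in (8) writes $e_v$ as a function of its transversal plus a function of its residue modulo $p$. Hence $e\cdot(e'-e)=0$. Since $\|e'\|=\|e\|$, it follows that $e'=e$.

Therefore $L(F)\equiv\pm\prod_C\gamma_{Y_C}\not\equiv0\pmod p$. ∎

## 5. Proof of Theorem 1

We replace as much of $I$ as possible by a positive semidefinite weighted graph. This forces every relevant orientation of the remaining edges to be nearly acyclic, so that Lemma 7 applies with a small loss.

Fix $0<\lambda<1/18$, put $\eta=\lambda^2$, and take $T$ from Lemma 8. Let $n$ be large in terms of $\lambda$.

A *state of height $M$* is a quadruple $(E,b,P,y)$ such that:

- $E\subseteq I$, and $b$ is the outdegree vector of an orientation of $E$;
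- $P$ is a positive semidefinite weighted graph with entries at most $M$;
- $y\in Z(P)$, and $b+y$ fits.

Its *score* is
$$(1-\lambda)|E|+|y|-\operatorname{ex}(P,I\setminus E).$$
By compactness there is a maximal score $\Sigma(M)$. It is nondecreasing in $M$, and
$$(1-\lambda)\,\omega(I)\le\Sigma(0)\le\Sigma(M)\le N .$$
By the pigeonhole principle, some $M\le4T/\eta$ satisfies
$$\Sigma(M+4T)\le\Sigma(M)+\eta n^2.\tag{10}$$

Choose an optimal state $(E,b,P,y)$ of this height. Apply Proposition 9, with the uniform entry bound $4T/\eta$, to obtain $G$ and $b'$. Deleting $b_v-b'_v$ outgoing edges at each vertex $v$ gives $E'\subseteq E$, with outdegree vector $b'$ and $|E'|\ge|E|-\eta n^2$. Thus the set
$$\Omega=\{\text{orientations }o\text{ of }E':\ x^o\chi_G\notin K\}$$
is nonempty.

**Claim.** Every $o\in\Omega$ becomes acyclic after deleting at most $9\lambda n^2$ edges.

To prove this, remove directed cycles from $o$, including cycles of length two, until none remain. Let $D$ be the set of removed edges and $d$ its degree vector. The outdegree vector of $o$ is $b''+d/2$, where $b''$ is the outdegree vector on $E''=E'\setminus D$.

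Some monomial of $x^o\chi_G$ lies outside $K$. So $G$ has an orientation with outdegree vector $g$ such that $b''+d/2+g$ fits. By (3), there is $y'\in Z(P)$ with
$$y'\le g,\qquad |y'|\ge|G|-\eta n^2\ge|y|-2\eta n^2 .$$

Take $P_D$ and $z$ from Lemma 8. Then $(E'',b'',P+P_D,y'+z)$ is a state of height $M+4T$. Since $I\setminus E''$ contains the disjoint sets $I\setminus E$ and $D$,
$$\operatorname{ex}(P+P_D,I\setminus E'')\le\operatorname{ex}(P,I\setminus E)+4\eta n^2 .$$
Also $|E''|\ge|E|-|D|-\eta n^2$ and $|y'+z|\ge|y|+|D|-3\eta n^2$. The new score is therefore at least
$$\Sigma(M)+\lambda|D|-8\eta n^2 .$$
By (10), $\lambda|D|\le9\eta n^2$. This proves the claim.

Each member of $\Omega$ thus differs in at most $9\lambda n^2$ edges from an orientation induced by a linear order. With $H_2$ denoting binary entropy,
$$\log_2|\Omega|\le n\log_2n+H_2(9\lambda)n^2 .$$

Lemma 7 gives $J\subseteq E'$ such that the multigraph $J+G$ is nonsingular and $|J|\ge|E'|-\log_2|\Omega|$. Since $J\subseteq E$,
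$$\operatorname{ex}(J+G,I)\le\operatorname{ex}(G,I\setminus E)\le\eta n^2+\operatorname{ex}(P,I\setminus E).$$
Lemma 6 now yields
$$\begin{aligned}
\rho(I)&\ge|E|+|y|-\operatorname{ex}(P,I\setminus E)-3\eta n^2-\log_2|\Omega|\\
&\ge\Sigma(M)-3\eta n^2-\log_2|\Omega|\\
&\ge\omega(I)-\big(\lambda+3\lambda^2+H_2(9\lambda)\big)n^2-n\log_2n .
\end{aligned}$$
Taking $\lambda$ small completes the proof. ∎

## 6. Proofs of the corollaries

Write $I[S]$ for the set of edges of $I$ inside $S$. If $e$ is an integer vector that fits, then (2) gives
$$\omega(I)\ge|I|-\max_S\big(|I[S]|-e(S)\big).\tag{11}$$

### Proof of Corollary 2

Fix $\eta>0$ and apply Lemma 8 to $I$. Let the classes be $C_1,\dots,C_r$, with sizes $m_1,\dots,m_r$.

The hypothesis says that $d/2$ is weakly submajorized by $\delta$. So some vector at least $d/2$ is majorized by $\delta$ [9, 5.A.9]. Average that vector over each class, add $1/2$, and order the classes by the resulting values. We obtain $y_1\le\dots\le y_r$ with $y_i\ge\bar d_{C_i}/2$ and
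$$\sum_{i\le h}m_iy_i\ge\operatorname{low}_\sigma\Big(\sum_{i\le h}m_i\Big)\quad(1\le h\le r),\quad\text{with equality for }h=r.\tag{12}$$
Here $\sigma$ is Lebesgue measure on $[0,n]$, and $\operatorname{low}_\sigma(k)$ is the first moment of its lowest part of mass $k$.

Consider any measure $\sigma$ of mass $\sum m_i$ that has a nondecreasing density on $[0,n]$ and satisfies (12). We claim that $\sigma=\sum\nu_i$, where $\nu_i$ has mass $m_i$, mean $y_i$, and a density that is nondecreasing up to some point and zero afterwards.

The case $r=1$ is trivial. Otherwise, by (12) and continuity, there is $\kappa\ge m_1$ with $\operatorname{low}_\sigma(\kappa)=\kappa y_1$. Let $\nu_1$ be $m_1/\kappa$ times the lowest part of mass $\kappa$. Then $\sigma'=\sigma-\nu_1$ has a nondecreasing density, and
$$\begin{aligned}
\operatorname{low}_{\sigma'}(k)&\le ky_1 &&\text{for }k\le\kappa-m_1,\\
\operatorname{low}_{\sigma'}(k)&=\operatorname{low}_\sigma(k+m_1)-m_1y_1 &&\text{for }k\ge\kappa-m_1 .
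\end{aligned}$$
So (12) holds for $\sigma'$ and the remaining classes. The claim follows by induction.

Apply the claim to Lebesgue measure. Let $Q_i:[0,m_i]\to[0,n]$ be the inverse of the distribution function of $\nu_i$ on its support. It is concave and nonnegative, so
$$\int_0^kQ_i\ge(k/m_i)^2\int_0^{m_i}Q_i=k^2y_i/m_i .$$

Define $e$ by giving the vertices of $C_i$ the values $Q_i(0),\dots,Q_i(m_i-1)$. For each real $x\in[0,n]$, at least $\sum_i\nu_i[0,x]=x$ coordinates of $e$ are at most $x$. Letting $x$ decrease to an integer shows that $e$ fits.

Any $k$ values in $C_i$ have sum at least $\int_0^kQ_i-n$. Hence
$$e(S)\ge\tfrac12\mathbf 1_S^TP_I\mathbf 1_S-Tn\ge|I[S]|-\eta n^2-Tn .$$
Apply (11) to $\lfloor e\rfloor$. Since $\eta$ was arbitrary, $\omega(I)=|I|-o(n^2)$, and Theorem 1 applies.

It remains to check the listed cases. Case (a) is immediate.

In case (b), form the row and column counts before removing the main diagonal; this can only increase them. Consecutive $d_v$ then differ by at most 2, and so do consecutive terms of their increasing rearrangement $d_{(i)}$. The sequence $d_{(i)}-2(i-1)$ is nonincreasing and has sum at most zero. All its tail sums are therefore at most zero, which is the hypothesis.

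In case (c), Hoeffding's inequality shows that, with probability $1-o(1)$, all the deviations $d_v-(n-1)$ have absolute value at most $n/2$. They sum to zero. So any $k$ of them have sum at most $\min(k,n-k)n/2\le k(n-k)$, as required. ∎

### Proof of Corollary 3

Let $I_k$ be the pattern for $k$ rows and columns. Define $e$ by giving the first $k$ vertices the values $n-k,\dots,n-1$, and the other vertices the remaining values of $\delta$. If $S$ contains $a$ of the first $k$ vertices and $b$ others, then
$$|I_k[S]|-e(S)\le\binom a2+2ab-\binom b2-a(n-k)\le\frac a2(7k+1-2n).$$
By (11), $\omega(I_k)=|I_k|$ whenever $7k<2n$. Changing $k$ by one affects only $O(n)$ positions, so Theorem 1 proves sufficiency.

For necessity we may assume $2/7<\alpha\le1/3$, by passing to a subpattern. Let $J\subseteq I_k$ be universal, and let $M_J$ be the space of matrices vanishing on $J$. By Sard's theorem, the surjective map
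$$\mathrm U(n)\times M_J\to M_n(\mathbb C),\qquad(U,B)\mapsto UBU^*,$$
has surjective differential at some point $(U,B)$.

Consider the unitary matrices $V$ fixing the first $k$ basis vectors and their images under $B$ and $B^*$. They form a group of dimension at least $(n-3k)^2$. Each $V^*BV$ has the same first $k$ rows and columns as $B$, so $(UV,V^*BV)$ lies in the fibre through $(U,B)$.

Counting real dimensions gives $2|J|\le n^2-(n-3k)^2$. Since $|I_k|=2kn-k^2-k$,
$$|I_k|-|J|\ge\tfrac k2(7k-2n-2).$$
For $\alpha>2/7$ this is not $o(n^2)$. ∎

## 7. The exact results

### Proof of Theorem 4

Let $U=\{(i,j):i<j\}$. For $S,S'\subseteq U$, put
$$R_{S,S'}=L(\chi_{U\setminus S}\,\chi_{S'}).$$
This $2^N\times2^N$ matrix has rank at most $\dim\mathbb R[x]/K=n!$. Its diagonal entries equal $L(\Delta)=n!$.

Each nonzero entry gives a different nonsingular pattern of size $N$, namely the union of $U\setminus S$ with the transpose of $S'$.

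A matrix of low rank with nonzero diagonal has many nonzero entries (compare [8]). The Caro–Wei argument gives the bound we need. Let $r_S$ be the number of nonzero entries in row $S$. Order the indices uniformly at random, and keep $S$ if it comes first among the indices $S'$ with $R_{S,S'}\ne0$. The kept indices define a triangular principal submatrix with nonzero diagonal. Taking expectations and using Cauchy–Schwarz,
$$n!\ge\sum_S\frac1{r_S}\ge\frac{4^N}{\sum_Sr_S}.$$
Thus $R$ has at least $4^N/n!$ nonzero entries. ∎

### Proof of Theorem 5(a)

The case $n=2$ is immediate, so assume $n\ge3$. We first show that, for $0\le r\le m$,
$$F_{m,r}:=\sum_{w\in S_m}w\Big(y_1\cdots y_r\prod_{i<m}\frac{y_i}{y_i-y_{i+1}}\Big)=\sigma_r(y),\tag{13}$$
where $\sigma_r$ is the elementary symmetric polynomial. This sum is a divided symmetrization in the sense of Postnikov [11].

The sum is symmetric and has at most simple poles along $y_i=y_j$. It is therefore a polynomial, homogeneous of degree $r$. Let one variable $y$ tend to infinity. The terms in which $y$ is not first stay bounded, and tend to zero if $r=0$. The other terms sum to $yF_{m-1,r-1}+O(1)$ if $r>0$, and tend to $F_{m-1,0}$ if $r=0$. So $F_{m,r}$ has degree at most one in each variable and is a multiple of $\sigma_r$. Induction on $m$ shows that the multiple is 1.

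For $f$ homogeneous of degree $N$, antisymmetrization gives $L(f)=\sum_{w\in S_n}w(f/\Delta)$. Put
$$a=x_1,\quad b=x_n,\quad m=n-2,\quad y_i=\frac{x_{i+1}-b}{a-x_{i+1}}\quad(1\le i\le m).$$
Substituting $x_{i+1}=a-(a-b)/(1+y_i)$ gives
$$\begin{aligned}
(-1)^{n-1}\frac{\chi_{J_{k,n}}}{\Delta}
&=\frac{(a-b)\prod_{1<i\le k}(x_i-b)\prod_{k<i<n}(a-x_i)}{\prod_{i<n}(x_i-x_{i+1})}\\
&=\Big(\prod_{i\le m}\frac{1+y_i}{y_i}\Big)\,y_1\cdots y_{k-1}\prod_{i<m}\frac{y_i}{y_i-y_{i+1}} .
\end{aligned}$$
By (13), the sum of this expression over the orderings of the middle variables is
$$[t^{k-1}]\prod_{1<i<n}\frac{(a-b)\big(a-tb-(1-t)x_i\big)}{(x_i-b)(a-x_i)}.\tag{14}$$

Evaluate the variables at the $n$ distinct $n$th roots of unity. The products over the middle variables become
$$\prod(a-x_i)=\frac{n}{a(a-b)},\qquad\prod(x_i-b)=\frac{(-1)^{n-1}n}{b(a-b)},$$
$$\prod\big(a-tb-(1-t)x_i\big)=\frac{(a-tb)^n-(1-t)^n}{t(a-b)^2}.$$
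Summing (14) over $a\ne b$, we obtain
$$L(\chi_{J_{k,n}})=\frac{(-1)^k}{n^2}\binom nk\sum_{a^n=b^n=1}ab\,(a-b)^{n-2}\,(a^{n-k}b^k-1),$$
where the added terms with $a=b$ vanish.

Only monomials with both exponents divisible by $n$ survive the sum. The only such monomial is $a^nb^n$, with coefficient $(-1)^{n-1-k}\binom{n-2}{k-1}$. This gives the stated formula. ∎

### Proof of Theorem 5(b)

Number the vertices $1,\dots,n$ in the processing order. Put $K_v=K+(x_1,\dots,x_{v-1})$ and $m=n-v+1$. The quotient by $K_v$ is the coinvariant algebra in $x_v,\dots,x_n$. In this quotient $\prod_{u\ge v}(z-x_u)=z^m$, so
$$x_v^m=0,\qquad\prod_{u>v}(z-x_u)=\sum_{i=0}^{m-1}z^ix_v^{m-1-i}.\tag{15}$$

Modulo $K_v$, the product of the edge factors of a step starting at $v$ equals, up to sign, its weight times $\prod x_u^{n-u}$, where $u$ runs over the vertices it processes:

- For step A, set $z=x_v$ in (15).
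- For step B, the earlier variables vanish, so set $z=0$.
- For step C, use [2, Lemma 5.4]. It states that the differential operator of this product sends the Vandermonde polynomial in $m$ variables to $\pm\frac12m!(m-1)!(m-2)!(m-3)!$ times the Vandermonde polynomial in the remaining $m-4$ variables. The operator of the stated monomial gives the factor $\pm(m-1)!(m-2)!(m-3)!(m-4)!$ instead. The ratio is the weight, up to sign.

By the first relation in (15) and induction on $v$, multiplication by $\prod_{u<v}x_u^{n-u}$ maps $K_v$ into $K$. We may therefore multiply these congruences in order. Modulo $K$, the polynomial $\chi_I$ equals $\pm\prod_ux_u^{n-u}$ times the product of the weights. Applying $L$ finishes the proof. ∎
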